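\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\Riem}{\mathcal{R}^{+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tor}{\mathrm{torp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\title[Gluing Equivalences for Positive Scalar Curvature]{Gluing Equivalences for Spaces of Positive Scalar Curvature Metrics on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Walsh showed that attaching the trace of a boundary surgery of dimension at least two and co-dimension at least three, with a suitably chosen metric, preserves the weak homotopy type of the space of positive scalar curvature metrics with fixed product boundary. We replace the first restriction by the condition that the tangential $2$-type is unchanged, and we include manifolds of dimension five. We then address the choice of metric. After taking the product with any closed surface, gluing on an \emph{arbitrary} positive scalar curvature cobordism which preserves the $2$-type is a weak homotopy equivalence. More generally, this holds for cobordisms fibred over a base of dimension at least two. It follows that, after such a product, the weak homotopy type is the same for all extendable boundary metrics.
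\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a smooth compact connected manifold of dimension $n+1$ with boundary $X$. For a metric $g$ of positive scalar curvature (a psc-metric) on $X$, write $\Riem(W)_g$ for the possibly empty space of psc-metrics on $W$ which equal $g+dt^2$ near $X$. Let $Z$ be a cobordism from $X$ to $X'$ and put $W'=W\cup Z$. Each $\bar g\in\Riem(Z)_{g,g'}$ defines a gluing map
$$
\mu_{Z,\bar g}:\Riem(W)_g\longrightarrow\Riem(W')_{g'},\qquad h\longmapsto h\cup\bar g .
$$
Suppose $Z$ is the trace $T_\phi$ of a surgery $\phi:S^p\times D^{q+1}\hookrightarrow X$ with $p,q\geq2$. The main theorem of Walsh \cite[Theorem A]{W} provides, for each $g$, one metric $\bar g$ for which $\mu_{Z,\bar g}$ is a weak homotopy equivalence. We enlarge both the class of cobordisms and the class of metrics for which this is true.

\subsection{Results}

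Call an inclusion of manifolds \emph{neutral} if it preserves the tangential $2$-type. This means that it induces isomorphisms on $\pi_0$ and $\pi_1$, and that the universal covers of corresponding components are both spin or both non-spin. Every $2$-connected inclusion $W\subset W'$ or $X'\subset Z$ is neutral.

\medskip
\noindent{\bf Theorem A.} {\em Let $n\geq4$ and let $W\subset W'$ be neutral. Suppose that either
\begin{enumerate}
\item[(a.)] $Z$ is a composition of traces of surgeries with $q\geq2$ and any $p$, or
\item[(b.)] $n\geq5$ and $X'\subset Z$ is neutral.
\end{enumerate}
Then for every $g\in\Riem(X)$ there are $g'$ and $\bar g\in\Riem(Z)_{g,g'}$ such that $\mu_{Z,\bar g}$ is a weak homotopy equivalence.}
\medskip

In particular, the surgeries may change the components and the fundamental group of the boundary.

In our main result the metric $\bar g$ is given in advance. Call $\bar g$ \emph{fibred} if there is a fibre bundle $\pi:Z\to N$, compatible with collars, such that:
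\begin{itemize}
\item $\dim N\geq2$, and either $N$ or the fibre is closed;
\item $\pi$ is a Riemannian submersion onto some $(N,g_N)$, with psc fibres;
\item $\bar g+\lambda\pi^*g_N$ is a psc-metric for all $\lambda\geq0$.
\end{itemize}
Any Riemannian submersion with psc fibres satisfies the last condition once its base is stretched. The psc-metrics on the fibres are arbitrary and may vary.

We also need the \emph{spun} manifold
$$W^\circ=\big((W\setminus\operatorname{int}D^{n+1})\times S^1\big)\cup(S^n\times D^2),$$
which is $W\times S^1$ after surgery on one interior circle.

\medskip
\noindent{\bf Theorem B.} {\em Let $W\subset W'$ be neutral and let $\bar g$ be any element of $\Riem(Z)_{g,g'}$.
\begin{enumerate}
\item[(i.)] If $n\geq4$ and $\bar g$ is fibred, then $\mu_{Z,\bar g}$ is a weak homotopy equivalence.
\item[(ii.)] Let $N$ be closed and connected, with $\dim N\geq2$ and $n+\dim N\geq4$. For any $g_N$ such that $\bar g+g_N$ is a psc-metric, gluing it on is a weak homotopy equivalence
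$$\Riem(W\times N)_{g+g_N}\longrightarrow\Riem(W'\times N)_{g'+g_N}.$$
\item[(iii.)] If $n\geq3$, gluing on $\bar g+ds_1^2$ is a weak homotopy equivalence
$$\Riem(W^\circ)_{g+ds_1^2}\longrightarrow\Riem(W'^{\circ})_{g'+ds_1^2}.$$
\end{enumerate}}

Theorems A and B also hold when $W$ has further boundary components carrying fixed psc-metrics.

\medskip
\noindent{\bf Theorem C.} {\em Let $n\geq4$.
\begin{enumerate}
\item[(i.)] If $g$ is the boundary value of a fibred metric on $W$, then the weak homotopy type of $\Riem(W)_g$ depends only on $n$ and the tangential $2$-type of $W$.
\item[(ii.)] Let $W$ be simply connected and spin, with arbitrary boundary $X$. Suppose $(X,g)$ is the spin boundary of a composition of fibred cobordisms, cylinders of isotopies, and Gromov--Lawson traces read in either direction. Then $\Riem(W)_g$ is empty or weakly homotopy equivalent to $\Riem(S^{n+1})$.
\end{enumerate}}

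Part (ii.) extends \cite[Theorem B(ii.)]{W}, where $n\geq5$, $X$ is simply connected and only Gromov--Lawson traces are allowed.

\medskip
\noindent{\bf Corollary D.} {\em Let $N$ be as in Theorem B(ii.). Suppose that $\Riem(W)_g\neq\emptyset$ and that $g+g_N$ is a psc-metric. Then the weak homotopy type of $\Riem(W\times N)_{g+g_N}$ depends only on $N$, $n$ and the tangential $2$-type of $W$. In particular it is independent of $g$.}
\medskip

Section \ref{limits} shows that neutrality cannot be dropped from Theorem A and that Theorem B(i.) is false for $n=3$. The statement one would most like is Theorem B(i.) without the word ``fibred''. We neither prove nor disprove it.

\subsection{Background}

The closest earlier result is due to Ebert and Randal-Williams \cite[Theorems D and E]{ERW1}. They obtain the conclusion of Theorem A when $n\geq5$ and both $X\subset Z$ and $X'\subset Z$ are $2$-connected. They call a metric \emph{stable} if gluing it on from either side is always a weak homotopy equivalence. As they point out, their theorems produce a stable metric but say nothing about a prescribed one.

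That question is tied to whether concordance implies isotopy \cite[\S9]{ERW2}. Frenck and Hertl conjecture that concordant metrics are joined by some stable concordance \cite[Appendix E]{FH}. By Theorem B(i.), every concordance of dimension at least three becomes stable after a product with a surface. Ebert and Wiemeler conjecture that, for closed $M$ of dimension $d\geq5$, a non-empty space $\Riem(M)$ depends only on $d$ and the $2$-type \cite[Conjecture C]{EW}. We use their Theorem A: if $M$ is also simply connected and spin, then $\Riem(M)$ is empty or homotopy equivalent to $\Riem(S^d)$.

Our proof has two parts. Section \ref{formal} shows that gluing is an equivalence if the cobordism has an inverse up to isotopy and surgery. Comparing a doubled cobordism with a cylinder by interior surgeries is an idea found in \cite{W,ERW1}. The calculus of surgery maps and cancelling pairs follows Walsh \cite{W1} and Frenck \cite{Fr}.

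Section \ref{spin} constructs inverses, using a relation between $P\times S^a$ and $\p P\times D^{a+1}$. The essential case, $a=1$, lies outside the range of the surgery theorem. It rests on the flexibility of circle-invariant metrics with a fixed set of co-dimension two. Wiemeler \cite{Wie} proved that such psc-metrics exist on closed manifolds, and B\"ar and Hanke \cite{BH} proved that they form a contractible space. We derive the relative version we need from Gromov's $h$-principle. Describing surgeries by hypersurfaces goes back to \cite{GL,Carr}.

\section{Preliminary Details}

All manifolds are smooth and compact. From now on $d\geq5$ is the dimension of the manifolds being glued.

\subsection{Spaces of metrics and torpedoes}

Metrics are products near the boundary unless we say otherwise. We lengthen collars and cylindrical necks without comment, as this affects neither isotopy classes nor weak homotopy types \cite[\S2]{BERW}. Maps are taken in the weak homotopy category, whose isomorphisms we call \emph{equivalences}. The unit round metric on $S^a$ is $ds_a^2$, and $s_\gamma$ is the scalar curvature of $\gamma$.

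Fix a smooth $\beta:[0,3]\to[0,1]$ with $\beta(0)=0$, $\beta'(0)>0$, $-2\leq\beta''\leq0$ and $\beta=1$ on $[2,3]$. Identify $D^k$ with the convex hypersurface $\{|y|^2=\beta(t)\}\subset\R^k\times[0,3]$. Let $g_\tor^k(\e)$ be the metric induced by $dt^2+\e^2|dy|^2$, and put $g_\tor^k=g_\tor^k(1)$. These torpedo metrics have non-negative curvature and are psc-metrics for $k\geq3$.

\begin{theorem}[Chernysh \cite{Che}; see \cite{EF} and {\cite[\S2.2]{ERW2}}]\label{che}
Let $\psi$ embed $S^a\times D^{b+1}$ in the interior of a manifold $V$, with $b\geq2$. The inclusion into $\Riem(V)_g$ of the subspace of metrics $h$ with $\psi^*h=ds_a^2+g_\tor^{b+1}$ is an equivalence.
\end{theorem}

In the next theorem no boundary condition is imposed.

\begin{theorem}[Gromov \cite{Gr}; see {\cite[\S7.2]{EM}}]\label{hprin}
Let $\dim P\geq2$ and let $C\subset P$ be a closed set such that each component of $P\setminus C$ meets $\p P$. Every germ of a psc-metric along $C$ extends to a psc-metric on $P$. Any two extensions are joined by a path of extensions.
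\end{theorem}

This is the relative parametric $h$-principle for open invariant relations, applied to $P$ with an open collar attached. There is no formal obstruction, because the psc $2$-jets over each $1$-jet of a metric form an open half-space.

\subsection{Tangential structures}

Fix the tangential $2$-type $\theta:B\to BO$ of some connected manifold. Thus the stable Gauss map of that manifold has a $2$-connected lift to $B$, and the fibration $\theta$ is injective on $\pi_2$ and bijective on higher homotopy groups.

A \emph{$\theta$-manifold} is a manifold $V$ with a lift of its stable Gauss map, and $V^\op$ has the opposite structure. A \emph{$\theta$-surgery} is an interior surgery together with an extension of the structure over its trace. Call $V$ \emph{saturated} if $V\to B$ is $2$-connected. Every non-empty $d$-dimensional $\theta$-manifold can be saturated by $\theta$-surgeries on $0$-spheres and $1$-spheres \cite[\S3]{Kreck}.

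If $\theta$ is the $2$-type of $W'$, then $\pi_2B=w_2(\pi_2W')\subset\mathbb Z/2$. Hence $W\subset W'$ is neutral exactly when $W$ is also saturated.

\subsection{Isotopy and surgery}

For $a+b+1=d$ and $a,b\geq-1$, the \emph{standard pieces} are
\begin{equation}\label{std}
(S^a\times D^{b+1},\,ds_a^2+g_\tor^{b+1})\quad\text{and}\quad(D^{a+1}\times S^b,\,g_\tor^{a+1}+ds_b^2).
\end{equation}
One of $a,b$ is at least $2$, so both carry psc-metrics. For $a=-1$ they are the empty set and the round $S^d$.

Let $\sim$ be the equivalence relation on $d$-dimensional psc $\theta$-manifolds generated by the following moves, all relative to the boundary:
\begin{enumerate}
\item[(1.)] isometries preserving the structure up to homotopy;
\item[(2.)] isotopies through psc-metrics;
\item[(3.)] $\theta$-surgeries which exchange one piece in (\ref{std}) for the other.
\end{enumerate}
This relation respects gluing, so psc $\theta$-cobordisms modulo $\sim$ form a category. Its identities are the product cylinders. Call a cobordism \emph{invertible} if it is an isomorphism in this category. A homotopy of boundary structures gives an invertible cylinder, so we may ignore such homotopies. The next lemma lets us vary the boundary metric too.

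\begin{lemma}\label{move}
Let $h_s$, $s\in[0,1]$, be a smooth path of psc-metrics on $V$ with boundary values $g_s$. Then $h_0$ is isotopic, relative to the boundary, to $h_1\cup c$, where $c$ is an invertible concordance depending only on the path $g_s$. Consequently:
\begin{enumerate}
\item[(i.)] if $V$ is a cobordism, $h_0$ is invertible if and only if $h_1$ is;
\item[(ii.)] if a path $h_s'$ on $V'$ has the same boundary values, then $h_0\sim h_0'$ if and only if $h_1\sim h_1'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ decrease from $1$ to $0$ and be constant near its ends. If it varies slowly enough, then $c_\tau=g_{\tau\nu(t)}+dt^2$ and $c_\tau'=g_{1-\tau+\tau\nu(t)}+dt^2$ are psc-metrics for all $\tau\in[0,1]$; see \cite[\S2.3]{W}. Put $c=c_1=c_1'$. The required isotopy is $h_\tau\cup c_\tau$. Doubling $c_\tau$ and $c'_\tau$ along their moving ends shows that the mirror image of $c$ is a two-sided inverse.
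\end{proof}

\section{Revisiting the Theorem of Chernysh}\label{formal}

\subsection{Surgery maps}

Let $\psi$ be a $\theta$-surgery on an $a$-sphere in $V$, with $0\leq a\leq d-3$. Inverting the equivalence of Theorem \ref{che} and exchanging the pieces (\ref{std}) gives a map
$$S_\psi:\Riem(V)_g\longrightarrow\Riem(V_\psi)_g.$$
Call $\psi$ \emph{low} if $a\leq1$. A \emph{low sequence} is a sequence of low surgeries, and we use the same symbol for its composite map. It is a \emph{saturation} if it ends at a saturated manifold. We record three facts.

\begin{enumerate}
\item[(S1)] If $a\geq2$, then $S_\psi$ is an equivalence, and $V_\psi$ is saturated if and only if $V$ is. Indeed, Theorem \ref{che} also applies to the reverse surgery, and both ends include $2$-connectedly into the trace.
\item[(S2)] Surgery maps commute with gluing maps. They commute with each other when the embeddings are disjoint, since Theorem \ref{che} applies again to the complement of the first embedding. By isotopy extension, isotopic embeddings give the same map up to a diffeomorphism of the target manifold.
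\item[(S3)] Given a surgery $S$ and a low sequence $l$, both starting at $V$, we have $l'S=S'l$. Here $l'$ is a low sequence of the same length as $l$, and $S'$ is a surgery of the same dimension as $S$. This follows from (S2) by induction, since $1+(d-3)<d$ lets us make the spheres disjoint.
\end{enumerate}

We next recall the effect of a cancelling pair of surgeries; compare \cite{W1,Fr}. Let $\sigma_a$ be the metric on $S^d$ obtained by gluing the two pieces (\ref{std}), with $b\geq2$. Both $\sigma_a$ and a round metric have the form $dr^2+f(r)^2ds_a^2+h(r)^2ds_b^2$ on a common interval, with $f,h$ concave, $0\leq f'\leq1$ and $-1\leq h'\leq0$. These conditions imply non-negative sectional curvature. Linear interpolation of $f$ and $h$ preserves them and makes $-h''/h$ positive. So $\sigma_a$ is isotopic to the round metric. The same interpolation joins a double torpedo to a round metric.

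Suppose $a\leq1$, so that $b\geq3$. Surgery on the first piece of $\sigma_a$ gives the product of a double torpedo on $S^{a+1}$ and a round $S^b$. This is isotopic to the product of a round $S^{a+1}$ and a double torpedo on $S^b$. Surgery on $S^{a+1}\times\{\mathrm{pt}\}$ now gives $\sigma_{a+1}$. Thus the pair returns the round sphere, up to isotopy and isometry.

Connected sum with a round sphere is an equivalence $\Riem(V)_g\to\Riem(V\#S^d)_g$. Indeed, connected sum with a double torpedo does not alter a metric which is a torpedo on the chosen disk. By (S2), the pair above therefore induces an equivalence when performed in the summand $S^d$ of $V=V\#S^d$. We call its first member a \emph{trivial} surgery.

\begin{lemma}\label{single}
Let $S$ be a low surgery on a saturated manifold $V$. There is a saturation $t$ of the result, of length at most one, such that $tS$ is an equivalence.
\end{lemma}

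\begin{proof}
Suppose $a=1$. The circle is null-homotopic in $B$, hence in $V$, so it bounds an embedded disk. As $\pi_2V\to\pi_2B$ is onto, we can choose the disk so that its union with the core of the handle is null-homotopic in $B$. This $2$-sphere has trivial normal bundle in the trace. So the framing is the one determined by the disk, and the surgery is trivial. The cancelling surgery is on a $2$-sphere and induces an equivalence by (S1). Hence $S$ is an equivalence. The resulting manifold is saturated, and we take $t$ empty.

Suppose $a=0$. As $\pi_1V\to\pi_1B$ is onto, we can join the two points by an arc whose union with the core of the handle is null-homotopic in $B$. This loop preserves orientation, so the surgery is a trivial one in a ball around the arc. The result is $V\#(S^1\times S^{d-1})$, with $S^1\times\{\mathrm{pt}\}$ null-homotopic in $B$. Some framing of this circle gives a $\theta$-surgery $t$, and the result of $t$ is saturated.

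The two framings are exchanged by $(x,y)\mapsto(x,\rho(x)y)$, for a loop $\rho$ in $SO(d-1)$. This map takes the product metric to that of another $SO(d-1)$-connection over the circle. Interpolating the connections is an isotopy through locally product metrics. So $tS$ is an equivalence for either framing.
\end{proof}

\begin{lemma}\label{low}
A low sequence between saturated manifolds is an equivalence. Any two saturations of a $\theta$-manifold differ by an equivalence.
\end{lemma}

\begin{proof}
We claim that a low sequence $l$ starting at a saturated manifold can be followed by a saturation $k$ so that $kl$ is an equivalence. We use induction on the length. Write $l=l_1S$ and take $t$ from Lemma \ref{single}. By (S3), $t'l_1=l_1't$, where $l_1'$ is shorter than $l$ and starts at a saturated manifold. Choose $k_1$ so that $k_1l_1'$ is an equivalence. Then $(k_1t')l=(k_1l_1')(tS)$ is an equivalence, which proves the claim.

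If $l$ also ends at a saturated manifold, apply the claim to $k$. Then $k$ has both a left and a right inverse. So $k$ is an equivalence, and so is $l$.

Finally, by (S3), two saturations of one manifold can be continued by low sequences to the same map. We may continue further so that this map ends at a saturated manifold. The continuations are then equivalences by the first statement.
\end{proof}

\subsection{Gluing invertible cobordisms}

For a saturated $W$ and a psc $\theta$-cobordism $(Z,\bar g)$, let $\hat\mu_Z$ be $\mu_{Z,\bar g}$ followed by a saturation of $W\cup Z$. By Lemma \ref{low}, whether $\hat\mu_Z$ is an equivalence does not depend on the saturation.

\begin{lemma}\label{inv}
If $Z_0\sim Z_1$, then $\hat\mu_{Z_0}$ is an equivalence if and only if $\hat\mu_{Z_1}$ is.
\end{lemma}

\begin{proof}
Only move (3.) needs an argument. By symmetry, assume that $Z_1$ is obtained by replacing the first piece of (\ref{std}) with the second, where $b\geq2$.

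If $a\geq0$, then $\mu_{Z_1}=S\mu_{Z_0}$ for the corresponding surgery map $S$. For $a\in\{0,1\}$, following $S$ by a saturation of $W\cup Z_1$ gives a saturation of $W\cup Z_0$, and we are done. For $a\geq2$, take a saturation $l$ of $W\cup Z_0$ and write $l'S=S'l$. By (S1), $S'$ is an equivalence and $l'$ is a saturation.

If $a=-1$, then $Z_1=Z_0\sqcup S^d$, with the round metric and a structure which extends over the ball. Begin the saturation of $W\cup Z_1$ by connecting this sphere to $W$. This returns $W\cup Z_0$, and connected sum with a round sphere is an equivalence.
\end{proof}

\begin{theorem}\label{crit}
If $W$ is saturated and $(Z,\bar g)$ is invertible, then $\hat\mu_Z$ is an equivalence. If $W\cup Z$ is also saturated, then $\mu_{Z,\bar g}$ is an equivalence.
\end{theorem}

\begin{proof}
Let $Z'$ be an inverse. Glue on $Z$, $Z'$ and $Z$ in turn, saturating after each step, and call the three maps $f_1,f_2,f_3$. By (S2), $f_2f_1$ is a map $\hat\mu_{Z\cup Z'}$ and $f_3f_2$ is a map $\hat\mu_{Z'\cup Z}$. Gluing on a product cylinder is an equivalence, so Lemma \ref{inv} shows that both composites are equivalences. Hence $f_2$ is an equivalence, and so is $f_1$. For the second statement, use the empty saturation.
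\end{proof}

\section{Spun Metrics}\label{spin}

\subsection{A curvature calculation}

Let $(\Omega,\gamma)$ be a Riemannian $m$-manifold, possibly with corners, and let $a=d-m\geq1$. For a smooth function $u$ on $\Omega$ with $0$ as a regular value, put
$$
P=\{u\geq0\},\qquad \Sigma(u)=\{(x,z)\in\Omega\times\R^{a+1}:|z|^2=u(x)\}.
$$
Let $G_\e(\gamma,u)$ be the metric on $\Sigma(u)$ induced by $\gamma+\e^2|dz|^2$. It depends only on the data on $P$. No product condition is imposed on $\gamma$ along $u^{-1}(0)$, which we call the \emph{free boundary} of $P$. Two defining functions for $P$ differ by a positive factor, so rescaling $z$ identifies their hypersurfaces.

With $\Delta=\operatorname{tr}\nabla^2$, set
$$Q(\gamma,u)=2u^2s_\gamma+a\,(|du|^2-2u\Delta u).$$
Call $(\gamma,u)$ \emph{admissible} if $a\geq2$, or if $a=1$ and $Q(\gamma,u)>0$ on $P$.

\begin{lemma}\label{curv}
For a compact family of admissible pairs and all sufficiently small $\e>0$, the metrics $G_\e(\gamma,u)$ have positive scalar curvature.
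\end{lemma}

\begin{proof}
Put $\zeta=\e z$. Then $\Sigma(u)$ is the zero set of $F=|\zeta|^2-\e^2u$ in the Riemannian product $\Omega\times\R^{a+1}$. We have $|dF|^2=\e^2w$, where $w=4u+\e^2|du|^2>0$. The $\Omega$-component of the unit normal has squared length $\rho=\e^2|du|^2/w$.

Where $r=|\zeta|>0$, split the tangent space orthogonally as $TS^a\oplus E$. The Hessian of $F$ respects this splitting. It is twice the identity on $TS^a$, and it is $M=2dr^2-\e^2\nabla^2u$ on $E$. The form $dr^2|_E$ has rank at most one and trace $\rho$. The form $\nabla^2u|_E$ has trace $\Delta u+O(\rho)$. Therefore
$$
\operatorname{tr}M=2\rho-\e^2\Delta u+O(\e^2\rho),\qquad(\operatorname{tr}M)^2-|M|^2=O(\e^2\rho+\e^4).
$$
By the Gauss equation, the scalar curvature of $G_\e$ is
$$
s=s_\gamma+O(\rho)+\frac{4a(a-1)+4a\operatorname{tr}M+(\operatorname{tr}M)^2-|M|^2}{\e^2w}.
$$
Since $w\rho=O(\e^2)$ and $w=4u+O(\e^2)$, we obtain
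$$
w^2s=4a(a-1)\frac{w}{\e^2}+8Q(\gamma,u)+O(\e^2).
$$
The error is uniform, and the formula extends to $r=0$ by continuity. This settles $a=1$. For $a\geq2$, the function $Q$ is positive near $u^{-1}(0)$, and the first term dominates elsewhere.
\end{proof}

\begin{lemma}\label{cut}
Let $a=1$.
\begin{enumerate}
\item[(i.)] For fixed $\gamma$, the square roots of the admissible defining functions of $P$ form a convex set.
\item[(ii.)] Fix $u$ and a compact family of psc-metrics on $P$. Let $\kappa$ be smooth and concave, linear near $0$, with $\kappa(0)=0$ and $\kappa=1$ on $[\delta,\infty)$. If $\delta$ is small, then $\kappa(\sqrt u)^2$ is admissible for every metric in the family.
\end{enumerate}
\end{lemma}

\begin{proof}
On the free boundary $Q=|du|^2>0$. Elsewhere, with $f=\sqrt u$, we have $Q=2f^3Lf$, where $L=s_\gamma-2\Delta$. This gives (i.).

For (ii.), choose $\delta$ so that $Lf>0$ on $\{0<f\leq\delta\}$ for the whole family. Then
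$$
L(\kappa(f))=s_\gamma\big(\kappa(f)-f\kappa'(f)\big)+\kappa'(f)Lf-2\kappa''(f)|df|^2 .
$$
All three terms are non-negative. The second is positive where $\kappa'(f)>0$, and the first is positive where $\kappa'(f)=0$.
\end{proof}

\subsection{Changing the domain}

A $\theta$-structure on $\Omega$ induces one on $\Omega\times\R^{a+1}$, and so on each co-oriented hypersurface $\Sigma(u)$. We use these structures.

\begin{proposition}\label{domain}
Let $(\gamma,u_0)$ and $(\gamma,u_1)$ be admissible and of product form near $\p\Omega$, with $u_0=u_1$ there. If $a=1$, assume also that $\Omega$ has no corners, that $\gamma$ is a psc-metric, and that $u_0=1$ near $\p\Omega$. Then for all sufficiently small $\e$,
$$(\Sigma(u_0),G_\e(\gamma,u_0))\sim(\Sigma(u_1),G_\e(\gamma,u_1)),$$
by moves supported away from $\p\Omega$.
\end{proposition}

\begin{proof}
All defining functions below agree with $u_0$ near $\p\Omega$. Call a metric on a domain $P$ \emph{allowed} if it agrees with $\gamma$ near $\p\Omega$ and, when $a=1$, has positive scalar curvature. Only finitely many compact families will occur, so all sufficiently small $\e$ serve throughout.

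\emph{Step 1: reduction to one handle.} By Lemma \ref{cut}, a path of allowed metrics on $P$ lifts to a path of admissible pairs, with any prescribed admissible functions at its ends. By Lemma \ref{curv}, this gives an isotopy of the spun metrics. Pulling back $\gamma$, we see that an isotopy of the domain also gives an isotopy of spun metrics.

Along a generic path from $u_0$ to $u_1$, the domain changes by isotopies and by finitely many attachments or removals of a handle. So it suffices to compare domains $P_-\subset P_+$ which differ by one handle of index $j$, where $0\leq j\leq m$.

\emph{Step 2: a model for the handle.} Put $c=m-j$ and
$$H=\{(y,t)\in\R^c\times[0,3]:|y|^2\leq\beta(t)\}.$$
This is a half-ball, whose face $t=3$ is the unit ball $B^c$. We may write
$$P_-=P_0\cup(S^{j-1}\times H),\qquad P_+=P_0\cup(D^j\times B^c).$$
On the two model pieces take the defining functions $v=\beta(t)-|y|^2$ and $1-|y|^2$, and the metrics
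\begin{equation}\label{model}
ds_{j-1}^2+\gamma_\eta+dt^2\quad\text{and}\quad g_\tor^j+\gamma_\eta,\qquad\text{where }\gamma_\eta=\frac{|dy|^2}{(1+\eta|y|^2)^2},\quad\eta>0.
\end{equation}
If $a=1$, then $m\geq4$, so $j\geq3$ or $c\geq2$. In either case these are psc-metrics.

When $a=1$ and $j\leq2$, choose $\eta$ so small that $(\gamma_{\eta'}+dt^2,v)$ is admissible on $H$ for all $\eta'\in[0,\eta]$. This is possible because $\Delta v\leq-2c<0$ in the flat metric, which makes $Q$ positive there.

\emph{Step 3: reaching the model.} We claim that there are allowed metrics $\gamma_\pm$ on $P_\pm$ which agree on $P_0$, have the form (\ref{model}), and are joined to $\gamma|_{P_\pm}$ through allowed metrics. For $a\geq2$ this is clear, by linear interpolation.

Let $a=1$ and $j<m$. Keep $\gamma$ on the components not involved in the handle. In the remaining part of $P_-$, let $C$ be the union of $S^{j-1}\times H$ and a collar of $\p\Omega$. Each component of the complement of $C$ adjoins a component of $S^{j-1}\times B^c$, and so meets the free boundary because $c\geq1$. Theorem \ref{hprin} gives $\gamma_-$, and exchanging the model pieces gives $\gamma_+$. The components of $P_\pm$ involved all have free boundary. So Theorem \ref{hprin}, now relative to the collar alone, gives the two paths.

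Let $a=1$ and $j=m$. Then $P_-$ is $P_+$ with a ball removed. By Theorem \ref{che}, we can isotope $\gamma$ on $\Omega$ to a metric which is a torpedo on that ball, with a long neck extending into $P_-$. Restricting this isotopy to $P_\pm$ proves the claim.

\emph{Step 4: recognising the surgery.} Extend the model functions to defining functions of $P_\pm$ which agree on $P_0$. If $a=1$, apply Lemma \ref{cut}(ii.), with one $\kappa$ for both domains and, when $j\leq2$, also for $H$. The two spun metrics agree over $P_0$. Over the model pieces they are
\begin{equation}\label{pieces}
(S^{j-1}\times D^{c+a+1},\,ds_{j-1}^2+k)\quad\text{and}\quad(D^j\times S^{c+a},\,g_\tor^j+k|_\p),
\end{equation}
where $k$ is the spun metric over $H$. The trace of this surgery is the region between the two hypersurfaces in $\Omega\times\R^{a+1}$, so it is a $\theta$-surgery. By Lemma \ref{move}(ii.), it remains to deform the pieces (\ref{pieces}) into standard pieces, through psc-metrics with common boundary values.

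If $j\geq3$, both first factors have positive scalar curvature. Shrink them, join $k$ linearly to $g_\tor^{c+a+1}$, and restore their size.

If $j\leq2$, the first factors have non-negative curvature, and we join $k$ to the torpedo through psc-metrics. First undo $\kappa$, using Lemma \ref{cut}(i.). Then let $\eta$ decrease to $0$. The pairs remain admissible, and we arrive at the Euclidean hypersurface
$$|y|^2+\e^{-2}|\zeta|^2=\beta(t).$$
For every $\e>0$ this is convex and has at least $c+a\geq3$ positive principal curvatures. We may therefore increase $\e$ to $1$, which gives $g_\tor^{c+a+1}$. All these metrics are products near $t=3$.
\end{proof}

\begin{corollary}\label{key}
Let $\gamma$ be any psc-metric on a manifold $P$, with product boundary. Let $a=d-\dim P\geq1$ and $r>0$. For every $\theta$-structure on $P\times D^{a+1}$,
$$
(P\times S^a,\ \gamma+r^2ds_a^2)\ \sim\ (\p P\times D^{a+1},\ \gamma|_{\p P}+r^2g_\tor^{a+1}).
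$$
\end{corollary}

\begin{proof}
Take $\Omega=P$ and $u_0=1$. Let $u_1$ equal $\beta(t)$ on a collar $\p P\times[0,3]$, with $\p P$ at $t=3$, and let it be negative elsewhere. Both functions are admissible, since $s_\gamma>0$ and $\beta''\leq0$. Proposition \ref{domain} gives the relation with second factors $\e^2ds_a^2$ and $g_\tor^{a+1}(\e)$. Increase $\e$ to $1$ and then rescale these factors by $r$. Their curvature stays non-negative, so Lemma \ref{move}(ii.) applies.
\end{proof}

\section{The Proofs of Theorems A and B}

\subsection{The trace of a surgery}

\begin{proposition}\label{trace}
Let $T_\phi$ be a $d$-dimensional trace with $q\geq2$ and $p\geq-1$, carrying any $\theta$-structure. Every $g\in\Riem(X)$ extends to an invertible psc-metric on $T_\phi$, whose outgoing boundary value is obtained from $g$ by Gromov--Lawson surgery.
\end{proposition}

These metrics are the Gromov--Lawson traces meant in Theorem C.

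\begin{proof}
For $p=-1$, the trace is the disjoint union of a cylinder and $D^d$. The torpedo on $D^d$ is invertible, because the double torpedo is isotopic to the round metric, $S^d\sim\emptyset$, and $S^0\times D^d\sim D^1\times S^{d-1}$.

Let $p\geq0$. Give $D^{p+1}$ a torpedo metric ending in a neck $S^p\times[0,3]$. Let $v$ be a radial function which equals $\beta(t)$ on this neck and is negative further in. We require that its only critical point with $v<1$ is a non-degenerate minimum at the centre. Take $a=q$ and the product metric on $\Omega=D^{p+1}\times[0,1]$, and set
$$u(x,s)=(1-\tau(s))\,v(x)+\tau(s).$$
Here $\tau$ is $0$ near $0$ and $1$ near $1$, with $\tau'>0$ wherever $0<\tau<1$. Fix a small $\e$. The two ends of $\Sigma(u)$ are
$$(S^p\times D^{q+1},\,ds_p^2+g_\tor^{q+1}(\e))\quad\text{and}\quad(D^{p+1}\times S^q,\,g_\tor^{p+1}+\e^2ds_q^2).$$
The function $s$ has one critical point on $\Sigma(u)$, of index $p+1$, and everything is $O(p+1)\times O(q+1)$-invariant. Thus $T_\phi=(X_0\times[0,1])\cup\Sigma(u)$, where $X_0$ is the closed complement of the image of $\phi$.

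By Theorem \ref{che} and the isotopy in Lemma \ref{move}, we may isotope $g$ so that $\phi^*g=ds_p^2+g_\tor^{q+1}(\e)$. The cylinder of this isotopy is invertible. Now give $T_\phi$ the product metric over $X_0$ and the metric $G_\e$ on $\Sigma(u)$. As $\Sigma(u)$ is contractible, we may assume that its structure is induced from $D^{p+1}$ and that the structure on $X_0\times[0,1]$ is a product.

Define $T'$ in the same way from $u(x,1-s)$. Then $T_\phi\cup T'$ is given by a function on $D^{p+1}\times[0,2]$ which equals $v(x)$ near the boundary. Likewise, $T'\cup T_\phi$ is given by a function which equals $1$ near the boundary. The functions $v(x)$ and $1$ give the product cylinders on $X$ and $X'$. By Proposition \ref{domain}, $T'$ is inverse to $T_\phi$.
\end{proof}

\subsection{The proof of Theorem A}\label{proofA}

Let $\theta$ be the tangential $2$-type of $W'$, so that $W$ and $W'$ are saturated. By Theorem \ref{crit}, it suffices to extend $g$ to an invertible metric on $Z$. In case (a.), apply Proposition \ref{trace} repeatedly.

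In case (b.), work on one component of $Z$ at a time. The module $\pi_2(Z,X')$ is finitely generated over $\mathbb Z[\pi_1Z]$ and is a quotient of $\pi_2Z$. By neutrality, we may alter lifts of its generators by elements of $\pi_2X'$ so that $w_2$ vanishes on them. They are then represented by disjoint framed $2$-spheres, and they vanish in $\pi_2B$. Performing $\theta$-surgeries on them gives a cobordism $Z_1$ with $(Z_1,X')$ $2$-connected.

Since $d\geq6$, handle trading \cite{Wall2} builds $Z_1$ from $X\times[0,1]$ using handles of index at most $d-3$. By Proposition \ref{trace}, $g$ extends to an invertible metric $\bar g_1$ on $Z_1$. The surgeries leading back to $Z$ have co-dimension three. So Theorem \ref{che} gives a metric $\bar g$ with $(Z,\bar g)\sim(Z_1,\bar g_1)$, and $\bar g$ is invertible. \qed

\subsection{Fibred cobordisms}

A submersion metric is determined by a fibrewise metric, a horizontal distribution and a base metric. As the base is stretched, the scalar curvature tends to that of the fibres, uniformly in compact families \cite[Chapter 9]{Besse}. Thus two submersion metrics whose fibrewise psc-metrics are homotopic become isotopic after sufficient stretching.

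\begin{lemma}\label{base}
Let $C$ be a bordism, relative to the boundary, between manifolds $N_0$ and $N_1$ of dimension at least two. Let $E\to C$ be a bundle with closed fibres and a fibrewise psc-metric, where $E$ is a $(d+1)$-dimensional $\theta$-manifold. Assume these data are constant along the boundary cylinder. Extend the fibrewise metric to submersion metrics on $E|_{N_0}$ and $E|_{N_1}$ which agree near the boundary. Then $E|_{N_0}\sim E|_{N_1}$ once the bases are sufficiently stretched.
\end{lemma}

\begin{proof}
We may assume that $C$ has a single handle $D^{a+1}\times D^{b+1}$. Here $a+b+1\geq2$. After exchanging the two ends if necessary, we have $a\geq1$.

Trivialise the bundle over the handle, with fibre $Y$. The handle is contractible, so we can deform the fibrewise psc-metric to a constant one, $g_Y$, over it. Choose the product horizontal distribution there, and base metrics of the form (\ref{std}). After stretching by a large factor $r^2$, the two total spaces differ by exchanging
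$$
Y\times D^{b+1}\times S^a\quad\text{and}\quad Y\times S^b\times D^{a+1}.
$$
Apply Corollary \ref{key} to $P=Y\times D^{b+1}$ with the psc-metric $g_Y+r^2g_\tor^{b+1}$.
\end{proof}

\begin{proposition}\label{fibred}
A $d$-dimensional fibred cobordism $(Z,\bar g)$ is invertible, for every $\theta$-structure.
\end{proposition}

\begin{proof}
By Lemma \ref{move}, we may stretch the base as much as we wish. Write $I=[0,1]$.

First suppose the fibres are closed. Replacing $N$ by a finite cover, we may assume that they are connected. Then $N$ is a cobordism from $\pi(X)$ to $\pi(X')$. After rearranging corners, $Z\times I$ is a $\theta$-bordism relative to the boundary from $Z\cup_{X'}Z^\op$ to $X\times I$. It fibres over the corresponding bordism $N\times I$. Lemma \ref{base} gives $Z\cup Z^\op\sim X\times I$. By symmetry $Z^\op\cup Z\sim X'\times I$, so $Z^\op$ is an inverse.

Now suppose $N$ is closed. Regard $U=X\times I$ and $K=Z\cup_{X'}Z^\op$ as cobordisms from $\emptyset$ to $X^\op\sqcup X$. The cobordism $U$ is fibred over $N\times I$ with closed fibres. By the first case, $U^\op$ is its inverse. Hence
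$$
K\ \sim\ K\cup U^\op\cup U\ =\ D\sqcup(X\times I),
$$
where $D=K\cup U^\op$ is the double of $Z$. This double is fibred over $N$ with closed fibres, so $D\sqcup D^\op\sim\emptyset$, again by the first case. Therefore
$$Z\cup(Z^\op\sqcup D^\op)\sim X\times I.$$
The same argument with $X'$ gives an inverse on the other side. So $Z$ is invertible.
\end{proof}

\subsection{The proof of Theorem B}

Part (i.) follows from Proposition \ref{fibred} and Theorem \ref{crit}, with $\theta$ the $2$-type of $W'$.

For (ii.), the inclusion $W\times N\subset W'\times N$ is neutral. The scalar curvature of $\bar g+(1+\lambda)g_N$ is a convex combination of $s_{\bar g}$ and $s_{\bar g+g_N}$. So $\bar g+g_N$ is fibred, and (i.) applies.

For (iii.), take $d=n+2$ and let $\theta$ be the $2$-type of $W'$. The manifold $W^\circ$ is a hypersurface $\Sigma(u)\subset W\times\R^2$, with $u$ negative exactly on an open ball. Its projection to $W$ is an isomorphism on $\pi_1$ and is onto on $\pi_2$. So $W^\circ$ is saturated, and likewise $W'^\circ=W^\circ\cup(Z\times S^1)$.

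The structure on $Z\times S^1$ extends over $Z\times D^2$. Applying Corollary \ref{key} twice, with $a=1$, gives
$$
(Z\cup Z^\op)\times S^1\ \sim\ (X^\op\sqcup X)\times D^2\ \sim\ (X\times I)\times S^1 .
$$
The same holds in the other order. So $Z\times S^1$ is invertible, and Theorem \ref{crit} applies. \qed

\medskip
Further boundary components in Theorems A and B are handled by adding product cylinders on them to the cobordism. This preserves invertibility.

\section{The Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
For (i.), let $W_0$ and $W_1$ be saturated for the same $\theta$, and let them carry fibred metrics with boundary values $g_0$ and $g_1$. By Proposition \ref{fibred}, each is invertible as a cobordism from $\emptyset$ to its boundary. Let $V$ be the result of saturating $W_0\sqcup W_1$. Apply Theorem \ref{crit} to $W_0$ and the cobordism $(\p W_0\times I)\sqcup W_1$, and then with the roles exchanged. This gives
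$$\Riem(W_0)_{g_0}\simeq\Riem(V)_{g_0\sqcup g_1}\simeq\Riem(W_1)_{g_1}.$$

For (ii.), take $B=B\mathrm{Spin}$. By Lemma \ref{move} and Propositions \ref{trace} and \ref{fibred}, the hypothesis provides an invertible cobordism $Z$ from $(X,g)$ to $\emptyset$. Saturating $W\cup Z$ gives a closed simply connected spin manifold $M$. By Theorem \ref{crit}, $\Riem(W)_g\simeq\Riem(M)$. Now apply \cite[Theorem A]{EW}.
\end{proof}

\begin{proof}[Proof of Corollary D]
Choose $h\in\Riem(W)_g$. For large $\lambda$, the metric $h+\lambda g_N$ is fibred. Its boundary value is isotopic to $g+g_N$, so the two boundary conditions give equivalent spaces by Lemma \ref{move} and Theorem \ref{crit}. The $2$-type of $W\times N$ is determined by $N$ and the $2$-type of $W$. Now apply Theorem C(i.).
\end{proof}

\section{The Limits of the Theorems}\label{limits}

\subsection{Neutrality}

For every $d=n+1\geq5$, Theorem A(a.) can fail without neutrality. Surgeries on circles turn the torus $T^d$ into a simply connected non-spin manifold. The torus has no psc-metric \cite{GL2}, while the final manifold has one \cite{GL}. So some surgery $\psi$ in the sequence leads from a manifold $M$ without a psc-metric to a manifold $M_\psi$ with one.

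Let $W=M\setminus\psi(S^1\times\operatorname{int}D^{d-1})$ and $g=ds_1^2+ds_{d-2}^2$. Then $\Riem(W)_g$ is empty, since any element could be capped off with a standard piece. Write $D^2\times S^{d-2}=T_\phi\cup D^d$, where $p=1$ and $q=d-3$. Then $W'=M_\psi\setminus\operatorname{int}D^d$.

For any $\bar g\in\Riem(T_\phi)_{g,g'}$, the metric $g'$ extends over the disk $(S^1\times D^{d-1})\cup T_\phi$. Taking the connected sum with $M_\psi$ shows that $\Riem(W')_{g'}$ is non-empty. So no choice of $\bar g$ gives an equivalence.

\subsection{Dimension four}

The quintic surface in $\mathbb{CP}^3$ is simply connected and non-spin, and it has no psc-metric \cite{Witten}. Its connected sum with sufficiently many copies of $S^2\times S^2$ is a connected sum of copies of $\pm\mathbb{CP}^2$ and $S^2\times S^2$ \cite{Wall1}, and so has one. Hence some simply connected non-spin $4$-manifold $M$ has no psc-metric, although $M\#(S^2\times S^2)$ does.

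Let $W$ be the complement of an open tube around a trivially framed circle in a ball of $M$, and let $g=ds_1^2+ds_2^2$. Let $Z=D^2\times S^2$, with the fibred metric $g_\tor^2+ds_2^2$. The inclusion $W\subset W'=M\#(S^2\times S^2)$ is neutral. But $\mu_{Z,\bar g}$ has empty domain and non-empty target. So Theorem B(i.) fails for $n=3$.

\subsection{The remaining case}

Corollary \ref{key} holds for all $a\geq1$. The missing case $a=0$ would say that $P\sqcup P^\op\sim\p P\times I$ for every $d$-dimensional psc $\theta$-manifold $P$. This would remove the word ``fibred'' from Theorem B(i.). Indeed, taking $P=Z$ and gluing $X'\times I$ to both sides would give
$$Z\cup Z^\op\sim(X\times I)\sqcup(X'\times S^1).$$
Here $X'\times S^1\sim\emptyset$ by the case $a=1$, and the other composite is treated in the same way.

Our argument does not reach $a=0$. The term $a|du|^2$, which makes $Q$ positive along an arbitrary free boundary, is then absent.

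\end{document}
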